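\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Str}{\mathop{\rm Str}\nolimits}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\sla}[1]{{#1}\!\!\!/\,}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bt}{\bar\tau}
\newcommand{\bs}{\bar\sigma}

\title{\bf Universality and integrability of maximal-helicity gluon operators beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the complete matter dependence of the two-loop dilatation operator on maximal-helicity gluon operators, for any number of fields and derivatives and any simple gauge group. The calculation uses a background field on a totally null plane, in which all propagators are known exactly. In the multi-color limit, and for three or more fields, the result is the dilatation operator of $\cN=4$ super Yang--Mills theory up to a redefinition of the coupling and a constant per site. Pure Yang--Mills theory and QCD therefore inherit the two-loop Bethe ansatz of the $\cN=4$ theory. Two loops is the last order at which this universality holds. We compute the nonuniversal three-loop terms quadratic in the number of flavors. In the Veneziano limit of QCD they break integrability for all but at most two values of $n_f/N_c$.
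\end{abstract}

\section{Introduction}

The one-loop renormalization of operators with aligned helicities is an integrable problem in multi-color QCD \cite{BDM,Bel,BFHZ}. Belitsky, Derkachov, Korchemsky and Manashov \cite{BDKM} showed that a single one-loop kernel, the Hamiltonian of the $SL(2|\cN)$ Heisenberg chain, governs products of chiral light-cone superfields in the $\cN=0,1,2,4$ (super) Yang--Mills theories. The component shared by all these theories, and the only one present at $\cN=0$, is
\begin{equation}\label{O}
\mathbb{O}(z_1,\dots,z_L)=\tr\{F(z_1n_1)\cdots F(z_Ln_1)\}.
\end{equation}
Here $F$ is the helicity $+1$ field strength, $n_1$ is light-like, and gauge links are implied. At one loop these operators feel matter fields only through the running of the coupling. At two loops a matter loop can be attached to four gluons, and there is no evident reason for the kernel to remain universal.

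Belitsky, Korchemsky and M\"uller computed the two-loop kernels for quark, gaugino and scalar operators. They found the degeneracies characteristic of integrability, and a simple dependence on $\cN$ \cite{BKM1,BKM2}; see \cite{Kor} for a review. Pomoni argued that in $\cN=2$ superconformal theories a sector containing \eqref{O} has the $\cN=4$ Hamiltonian with a redefined coupling \cite{Pom}. These results reach gluon operators only through supersymmetry. Without supersymmetry the two-loop kernel for \eqref{O} has, to our knowledge, been available only for $L=2$ \cite{Vog,BM}. There it contains a spin-dependent term with no counterpart in the $\cN=4$ theory.

In this paper we treat arbitrary $L$ and do not assume supersymmetry. Let $T_s$ and $T_f$ be the sums of the Dynkin indices of the complex scalars and of the Dirac fermions. Real scalars and Majorana fermions count with weight one half. Put
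\begin{equation}\label{par}
a_s=\frac{g^2}{16\pi^2},\qquad \nu=T_s-2T_f,\qquad
b_0=\tfrac13T_s+\tfrac43T_f,\qquad \kappa=\tfrac89T_s+\tfrac{20}9T_f .
\end{equation}
Our first result, Eq.~\eqref{main}, gives the whole matter dependence of the two-loop dilatation operator $\HH$ at finite $N_c$. The second is its multi-color limit. For $L\ge3$, with any adjoint and fundamental matter,
\begin{equation}\label{univ}
\HH(a_s)=\HH^{\cN=4}(\hat a)+\tfrac23N_c(N_c+\nu)\,a_s^2\,\LL+O(a_s^3),
\qquad \hat a=a_s+\left(\tfrac{67}9N_c-\kappa\right)a_s^2 .
\end{equation}
Here $a_s$ is the $\overline{\rm MS}$ coupling, the $\cN=4$ theory is defined by dimensional reduction, and $\LL$ equals $L$ on the operators \eqref{O}. The derivation of \eqref{univ} makes no use of integrability. When we conclude from it that the gluon sector is integrable at two loops, we take the integrability of the planar $\cN=4$ theory \cite{BS} as an input.

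The third result shows that \eqref{univ} has no three-loop extension. The two three-gluon operators with three derivatives, of color structure $d^{abc}$ and $f^{abc}$, are degenerate at one loop because of the hidden conserved charge. In QCD with $N_c\to\infty$ and $x=n_f/N_c$ fixed, we find
\begin{equation}\label{split}
(\gamma_d-\gamma_f)\big|_{\text{three loops}}=(a_sN_c)^3\left(\frac{31}{2160}\,x^2+c_1x+c_0\right),
\end{equation}
with constants $c_0,c_1$ that we do not compute.

Section 2 introduces the operators and the background field. Section 3 relates propagators in this background to conformal evolution kernels. The matter loop is evaluated in Sect.~4, and the two-loop dilatation operator in Sect.~5. Equations \eqref{univ} and \eqref{split} are derived in Sects.~6 and 7, and Sect.~8 lists what remains open.

\section{Yang--Mills theory on a null plane}

We work in $d=4-2\ep$ complexified Euclidean dimensions, with a simple gauge group and massless, non-chiral matter. The coupling is absorbed into the gauge field:
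\[
D_\mu=\partial_\mu+A_\mu^at^a,\quad F_{\mu\nu}=[D_\mu,D_\nu],\quad
[t^a,t^b]=f^{abc}t^c,\quad \tr_R(t^at^b)=-T_R\delta^{ab}.
\]
Renormalized operators satisfy $\mu\,dO/d\mu=-\HH O$, with $\HH=a_s\HH_1+a_s^2\HH_2+\dots$

Choose vectors $n_i$ and $\bar n^i$, $i=1,2$, such that $n_i\cdot n_j=\bar n^i\cdot\bar n^j=0$ and $n_i\cdot\bar n^j=\delta_i^j$. The vector $n_1$ points along the light ray, and $n_2$ is a helicity polarization vector. Write $D_i=n_i\cdot D$ and $F=[D_1,D_2]$. We consider all color singlets built from $F$, $D_1$ and $D_2$. Derivatives on each $F$ are symmetrized, and the number of $F$'s is called the length. In the $\cN=4$ theory this is the $su(1,2)$ sector \cite{Bei}. The operators without $D_2$ are the Taylor coefficients of \eqref{O}.

This sector is closed to all orders in every gauge theory. To see this, assign weights under the Lorentz transformation $n_i\to e^\eta n_i$, $\bar n^i\to e^{-\eta}\bar n^i$. The weight of a field or derivative never exceeds its canonical dimension, and the two are equal only for $D_i$ and $F$. Both numbers are preserved by renormalization. This excludes mixing with operators containing matter fields, with evanescent operators, and with operators that vanish on shell. The length need not be preserved.

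An operator of the sector is determined by its values on the fields
\begin{equation}\label{bg}
A_\mu(X)=\bar n^i_\mu\,A_i(x^1,x^2),\qquad x^i=\bar n^i\cdot X,
\end{equation}
with arbitrary $A_i$. We call a Lorentz index \emph{null} if it is carried by some $\bar n^i$. The contraction of two null indices vanishes, and this has two consequences. First, \eqref{bg} solves the Yang--Mills equations. Second, the average of a function of the $x^i$ over an isotropic Gaussian distribution of $X$ equals its value at the mean. We refer to this as the Gaussian rule.

As in plane-wave and self-dual fields \cite{Sch}, the propagators can be found exactly. Let $r=X-Y$, $z_\tau=Y+\tau r$ and $\bt=1-\tau$. Let $U(X,Y)$ be the straight Wilson line. All fields on the segment are understood to be connected by Wilson lines, and
\[
E_\mu(\tau)=r_\rho F_{\rho\mu}(z_\tau),\qquad \vev{wE_\mu}=\int_0^1d\tau\,w(\tau)E_\mu(\tau).
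\]
The covariant derivatives of $U$ at its ends are $D^X_\mu U=\vev{\tau E_\mu}$ and $D^Y_\mu U=\vev{\bt E_\mu}$. Since $r\cdot D^XU=0$ and $D^2U=0$, the heat kernel of $-D^2$ is the free one multiplied by $U$.

In the background Feynman gauge the gluon kinetic operator is $\Delta_{\mu\nu}=-D^2\delta_{\mu\nu}-2F_{\mu\nu}$. It obeys $\Delta_{\mu\nu}D_\nu=-D_\mu D^2$. The expansion in its spin term stops at first order. Denoting the kernel of $(-\partial^2)^{-s}$ by $G_s(r)$, we obtain
\begin{equation}\label{prop}
(-D^2)^{-s}=G_sU,\qquad
(\Delta^{-s})_{\mu\nu}=\delta_{\mu\nu}G_sU+2s\,G_{s+1}\vev{F_{\mu\nu}} .
\end{equation}

Suppose that $M_{\mu\nu}(X,Y)$ has null indices and depends only on $x^i$ and $y^i$. The spin terms in \eqref{prop} annihilate it. In the proper-time representation the Gaussian rule places all intermediate points on the segment, so that
\begin{equation}\label{conv}
\Delta^{-s_1}(G_\ep M)\Delta^{-s_2}
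=\frac{\Gamma(s)\,G_s}{\Gamma(s_1)\Gamma(\ep)\Gamma(s_2)}
\int\limits_{0<u<v<1}\!\!du\,dv\;\bar v^{s_1-1}(v-u)^{\ep-1}u^{s_2-1}M(z_v,z_u),
\end{equation}
where $s=s_1+s_2+\ep$.

\section{Evolution kernels and conformal symmetry}

We read off $\HH$ from the poles of the expectation value of an operator in the background \eqref{bg}, following the usual background field method \cite{BB}. For a covariant kernel $K$ define
\begin{equation}
\DD[K]=\frac12\int d^2x\,d^2y\;K^{ab}_{ij}(x,y)\,\frac{\delta^2}{\delta A^a_i(x)\,\delta A^b_j(y)},
\end{equation}
where both points and both indices lie in the plane spanned by $n_1,n_2$. Terms proportional to $\delta_{\mu\nu}$ do not contribute.

There is no local covariant expression of weight one. Hence tadpole graphs, which meet the operator in a single quantum gluon, vanish. For the same reason $\DD[K]$ vanishes on gauge-invariant operators if $K$ is longitudinal, that is, if $K=D^X_\mu\xi_\nu+D^Y_\nu\xi'_\mu$ with covariant $\xi,\xi'$. Indeed, differentiating the identity $D_i\,\delta O/\delta A_i=0$ reduces $\DD[K]O$ to the coincidence limits of $\xi$ and $\xi'$. We write $\simeq$ for equality up to longitudinal terms.

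Consider an $\ell$-loop graph with $\ell-1$ closed matter loops. Shrinking these loops leaves one gluon loop through the operator. The sum of all such graphs is therefore $\DD[\mathcal G]O$, with
\begin{equation}\label{chain}
\mathcal G=g_0^2\Delta^{-1}-g_0^4\Delta^{-1}\Pi\Delta^{-1}+g_0^6\Delta^{-1}\Pi\Delta^{-1}\Pi\Delta^{-1}-\dots
\end{equation}
Here $\Pi$ is the one-loop matter polarization operator in the background. Apart from tadpoles, the second term is the only two-loop graph containing matter lines. In particular, Yukawa and quartic couplings do not enter at two loops. The only subdivergences of \eqref{chain} are those of $\Pi$, because the operator cannot mix with operators containing matter fields.

The kernels that we need have the form
\begin{equation}
[f_1,f_2,e]_{\mu\nu}=\vev{f_1F_{\mu\nu}}+\vev{f_2E_{\mu\nu}}
+\int\limits_{0<\sigma<\tau<1}\!\!d\tau\,d\sigma\;e(\tau,\sigma)E_\mu(\tau)E_\nu(\sigma),
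\end{equation}
in the adjoint representation, with $E_{\mu\nu}=\frac12r_\rho(D_\mu F_{\rho\nu}+D_\nu F_{\rho\mu})$. The last term is symmetric in $\mu,\nu$, since $E_i=\tilde r_iF$ with $\tilde r_i=r^k\varepsilon_{ki}$. The Bianchi identity reads $r_\rho D_\mu F_{\rho\nu}=E_{\mu\nu}+\frac12\,dF_{\mu\nu}/d\tau$. It gives
\begin{align}
D^X_\mu\vev{wE_\nu}&=\big[\,w-\tfrac12(\tau w)',\ \tau w,\ \tau w(\sigma)+\sigma w(\tau)\,\big]&&\text{if }w(1)=0,\label{LX}\\
D^Y_\nu\vev{wE_\mu}&=\big[\,w+\tfrac12(\bt w)',\ \bt w,\ \bt w(\sigma)+\bs w(\tau)\,\big]&&\text{if }w(0)=0.\label{LY}
\end{align}
We use two special cases:
\begin{gather}
\Omega_{\mu\nu}\equiv D^X_\mu D^Y_\nu U=[\tfrac12,\ \tau\bt,\ \tau\bs+\sigma\bt]\simeq0,\label{Omega}\\
\vev{F_{\mu\nu}}\simeq-[0,0,(\tau-\sigma)\ln\chi],\qquad \chi=\frac{\tau\bs}{\sigma\bt}.\label{Flog}
\end{gather}
The second is the difference between \eqref{LX} with $w=\bt\ln(\tau/\bt)$ and \eqref{LY} with $w=\tau\ln(\tau/\bt)$. Note that $\tau-\sigma=\sigma\bt(\chi-1)$.

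Let us find the action of $K=[0,0,e]$. We have $K_{ij}=\tilde r_i\tilde r_jW$, where $W=\int e\,F(z_\tau)F(z_\sigma)$. If the two functional derivatives act on two different field strengths $F(x)$ and $F(y)$, they replace this pair by the curl of $K$ in both arguments,
\[
(r\cdot D^Y-2)(r\cdot D^X+3)\,W=-\JJ^2W .
\]
In terms of coordinates $z_1,z_2$ along the line, $\JJ^2=-z_{12}^2\partial_1\partial_2+3z_{12}(\partial_1-\partial_2)+6$. This is the two-particle $SL(2)$ Casimir operator for conformal spin $3/2$. Its eigenvalue on $z_{12}^{N-2}$ is $N(N+1)$, with $N=2,3,\dots$ In terms of the adjoint generators $T^c$, the replacement is
\begin{equation}\label{pair}
F^a(x)F^b(y)\ \to\ \JJ^2\!\int\limits_{\sigma<\tau}d\tau\,d\sigma\;e(\tau,\sigma)\,\big(T^cF(z_\tau)\big)^a\big(T^cF(z_\sigma)\big)^b .
\end{equation}
Every other contraction removes at most one $F$ and inserts at least two. Thus $\DD[K]$ never lowers the length. On the light-ray operators \eqref{O} these other contractions vanish, because $K(x,x)=0$ and $\tilde r_1=0$ on the ray.

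If $e$ equals $\sigma\bt$ times a function of $\chi$, the integral in \eqref{pair} is the standard $SL(2)$ invariant kernel for spin $3/2$ \cite{BDM,BDKM}. The length-preserving part of $\DD[K]$ is then
\begin{equation}\label{omega}
\sum_{k<l}T^c_kT^c_l\,\omega(N_{kl}),\qquad
\omega(N)=N(N+1)\int\limits_{\sigma<\tau}d\tau\,d\sigma\;e(\tau,\sigma)(\tau-\sigma)^{N-2}.
\end{equation}
The substitution $\sigma=\tau y$ and the symmetry $(\tau,\sigma)\to(\bs,\bt)$ reduce the following cases to beta integrals, with $S_m(N)=\sum_{k=1}^Nk^{-m}$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
e&\tau-\sigma&(\tau-\sigma)\ln\chi&\sigma\bt&\sigma\bt\ln\chi&(\tau-\sigma)\ln(1-\chi^{-1})\\ \hline
\omega&1&2S_1(N)&\frac1{(N-1)(N+2)}&\frac{2(S_1(N)-1)}{(N-1)(N+2)}&-\frac1{N(N+1)}
\end{array}
\end{equation}
On color singlets $\sum_{k<l}T^c_kT^c_l=\frac12C_AL$. We therefore define
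\begin{equation}
I=[0,0,\tau-\sigma],\qquad \LL=\frac2{C_A}\DD[I].
\end{equation}
On the operators \eqref{O} one has $\LL=L$. On the whole sector $\LL$ is the length plus terms that raise the length.

\section{The matter loop}

Put $h=G_1^2$. Then
\[
h=c\,G_\ep,\qquad c=\frac{\Gamma(\ep)\Gamma^2(1-\ep)}{(4\pi)^{d/2}\Gamma(2-2\ep)}.
\]
Besides $\Omega$ and $\vev{F_{\mu\nu}}$, the polarization operator involves three structures:
\begin{gather}
P_{\mu\nu}=(\delta_{\mu\nu}\partial^2-\partial_\mu\partial_\nu)h,\qquad
V_{\mu\nu}=\partial_\mu h\,\vev{\bt E_\nu}-\partial_\nu h\,\vev{\tau E_\mu},\nonumber\\
(\mathcal X_R)^{ab}_{\mu\nu}=\int_0^1\!\!\int_0^1d\tau\,d\sigma\,(\tau\bs+\sigma\bt)\,\tr_R\{t^aE_\mu(\tau)t^bE_\nu(\sigma)\}.
\end{gather}
Seagull graphs vanish in dimensional regularization. Products of propagators are evaluated at $r\ne0$ and continued in $d$.

For a complex scalar,
\[
\Pi^{ab}_{\mu\nu}=\overset{\leftrightarrow}{D}{}^X_\mu\,\overset{\leftrightarrow}{D}{}^Y_\nu\,
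\tr_R\{t^a\,G_1U(X,Y)\,t^b\,G_1U(Y,X)\},
\]
where $\overset{\leftrightarrow}{D}$ is the derivative of the first propagator minus that of the second. If both derivatives act on the functions $G_1$, they give $P_{\mu\nu}/(d-1)$. If only one does, the result is zero. If both act on the Wilson lines, they give the total derivative $-T_R\Omega$ minus twice the terms in which they act on different lines. The latter terms sum to $-\mathcal X_R$. Hence
\begin{equation}\label{Pis}
\Pi_{\rm scalar}=-T_R\Big\{\frac{PU}{d-1}+h\,\Omega\Big\}+2h\,\mathcal X_R .
\end{equation}

For a Dirac fermion, $\Pi^{ab}_{\mu\nu}=\tr\{\gamma_\mu t^a\mathcal S(X,Y)\gamma_\nu t^b\mathcal S(Y,X)\}$. The propagator is
\[
\mathcal S=-\sla D\big(G_1U+\tfrac12G_2\gamma_{\mu\nu}\vev{F_{\mu\nu}}\big).
\]
A product of three $\gamma$-matrices with null indices vanishes, and $\partial_\mu G_2=-\frac12r_\mu G_1$. Therefore
\[
\mathcal S=-(\sla\partial G_1)U-G_1(\sla B-C),\qquad
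B_\mu=\vev{(\tau-\tfrac12)E_\mu},\qquad C=\tfrac14r_\rho\gamma_{\rho\mu\nu}\vev{F_{\mu\nu}} .
\]
Under $X\leftrightarrow Y$, $B$ is even and $C$ is odd. The Dirac traces give the following contributions to $\Pi_{\mu\nu}$:
\begin{align*}
\text{no insertion:}\quad&-T_R\,\tfrac{2(d-2)}{d-1}P_{\mu\nu}U,\\
\text{one }B:\quad&2T_R\,(\partial_\mu h\,B_\nu+\partial_\nu h\,B_\mu),\\
\text{one }C:\quad&-T_R\,\big(\partial_\mu h\vev{E_\nu}-\partial_\nu h\vev{E_\mu}+2(d-2)h\vev{F_{\mu\nu}}\big).
\end{align*}
The terms with two insertions are proportional to $h\tr_R\{t^aE_\mu(\tau)t^bE_\nu(\sigma)\}$. Their weights are $8(\tau-\frac12)(\sigma-\frac12)$ for $BB$, zero for $BC$, and $-2$ for $CC$. These add up to $-4(\tau\bs+\sigma\bt)$. Abbreviating $\vev{F_{\mu\nu}}$ as $\vev F$, we get
\begin{equation}\label{Pif}
\Pi_{\rm Dirac}=-2T_R\Big\{\frac{d-2}{d-1}PU+V+(d-2)h\vev F\Big\}-4h\,\mathcal X_R .
\end{equation}

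The covariant completion of the free vacuum polarization follows from \eqref{prop}:
\[
\Pi_0\equiv c\,\Delta^{-\ep}(\Delta+D\otimes D)=-\big\{PU+V+h\,\Omega+(d-2)h\vev F\big\}.
\]
We subtract the appropriate multiples of $\Pi_0$ from \eqref{Pis} and \eqref{Pif}. The remainder for a fermion is then exactly $-2$ times that for a scalar. Let $\Str$ be the trace over all complex scalars minus twice the trace over all Dirac fermions, and let $\mathcal X$ be $\mathcal X_R$ with $\Str$ in place of $\tr_R$. Then
\begin{gather}
\Pi=b\,\Pi_0+R,\qquad R=\frac\nu{d-1}\big\{V+(d-2)h(\vev F-\Omega)\big\}+2h\,\mathcal X,\label{Pi}\\
b=\frac{T_s+2(d-2)T_f}{d-1}=b_0+\ep b_1+\dots,\qquad b_1=\tfrac29\nu .\nonumber
\end{gather}
Both $\Pi_0$ and $R$ are transverse. Integration by parts gives $V\simeq-2h\Omega$, so that
\begin{equation}\label{M}
R\simeq hM,\qquad M=-\frac\nu{d-1}\big[\,\ep,\ d\,\tau\bt,\ d\,(\tau\bs+\sigma\bt)\,\big]+2\mathcal X .
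\end{equation}
These expressions are exact in $d$ and in the background field.

\section{Two-loop dilatation operator}

In view of \eqref{conv} we define
\begin{equation}\label{Phi}
\Phi(\delta_1,\delta_2)=\int\limits_{0<u<v<1}\!\!du\,dv\;\bar v^{\delta_1}u^{\delta_2}(v-u)^{\ep-1}M(z_v,z_u).
\end{equation}
This is regular at $\ep=\delta_1=\delta_2=0$, because $M$ is proportional to $\ep$ at coincident points. Let $\Phi_0$ be its value there. On the subsegment $[u,v]$, the three weights of \eqref{M} become
\begin{equation}\label{sub}
\frac{\ep}{v-u},\qquad d\,\frac{(\tau-u)(v-\tau)}{(v-u)^2},\qquad
d\,\frac{(\tau-u)(v-\sigma)+(\sigma-u)(v-\tau)}{(v-u)^2}.
\end{equation}
The integrals required for $\Phi_0$ are
\begin{gather*}
\ep\int_0^\tau\!du\int_\tau^1\!dv\,(v-u)^{\ep-2}=\frac{\tau^\ep+\bt^\ep-1}{1-\ep}\ \to\ 1,\\
\int_0^\sigma\!du\int_\tau^1\!dv\,\frac{(\tau-u)(v-\sigma)+(\sigma-u)(v-\tau)}{(v-u)^3}=\sigma\bt .
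\end{gather*}
The second integrand equals $-\partial_u\partial_v[(\sigma-u)(v-\tau)/(v-u)]$, and the case $\sigma=\tau$ covers the middle weight in \eqref{sub}. It follows that
\begin{gather}
\Phi_0=-\tfrac13\nu\,[1,2\tau\bt,4\sigma\bt]+2\mathcal Y=\tfrac23\nu\,(I-\Omega)+2\mathcal Y\simeq\tfrac23\nu I+2\mathcal Y,\label{Phi0}\\
\mathcal Y^{ab}_{\mu\nu}=\int_0^1\!\!\int_0^1d\tau\,d\sigma\,\big(\min(\tau,\sigma)-\tau\sigma\big)\Str\{t^aE_\mu(\tau)t^bE_\nu(\sigma)\}.\nonumber
\end{gather}

On the null plane the first two terms of \eqref{chain} are now
\begin{equation}\label{G2}
\mathcal G\simeq2g_0^2\,G_2\vev F-g_0^4\,c\,(1+\ep)\,G_{2+\ep}\big\{2b\vev F+\ep\,\Phi(0,0)\big\}.
\end{equation}
Since $r^2=0$, the functions $G$ are logarithmically divergent vacuum integrals. The ultraviolet counterterms do not depend on the infrared regulator, so we restrict the momentum to $|p|>\mu$:
\begin{equation}\label{cut}
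G_{2+k\ep}\ \to\ \frac{\mu^{-2(k+1)\ep}}{(4\pi)^{d/2}\,\Gamma(2-\ep)\,(k+1)\ep}.
\end{equation}
The matter part of the coupling renormalization is $g_0^2=(4\pi)^{d/2}e^{\gamma_E\ep}\mu^{2\ep}a_s(1+a_sb_0/\ep+\dots)$. The poles of \eqref{G2} are then
\[
\frac{2a_s}\ep\vev F+a_s^2\Big\{\Big(\frac{b_0}{\ep^2}-\frac{2b_0+b_1}\ep\Big)\vev F-\frac{\Phi_0}{2\ep}\Big\}.
\]
A simple pole $a_s^\ell K/\ep$ contributes $-2\ell\,\DD[K]$ to $\HH_\ell$.

At one loop this gives $\HH_1=-4\DD[\vev F]$. By \eqref{Flog} and \eqref{table} it acts on \eqref{O} as $8\sum_{k<l}T_k^cT_l^c\,S_1(N_{kl})$. In the multi-color limit $T^c_kT^c_l$ becomes $N_c/2$ for neighbors and zero otherwise, and we recover the Heisenberg Hamiltonian of \cite{BDKM}.

At two loops we use $2b_0+b_1=\kappa$ and obtain
\begin{equation}\label{main}
\boxed{\ \HH_2=\HH_2^{\rm YM}-\kappa\,\HH_1+\tfrac23\,\nu\,C_A\,\LL+4\,\DD[\mathcal Y]\ }
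\end{equation}
where $\HH_2^{\rm YM}$ belongs to the theory without matter. Equation \eqref{main} holds on the whole sector and involves no large-$N_c$ approximation. On light-ray operators its last term acts on each pair of fields as
\begin{equation}\label{cross}
F^a(x)F^b(y)\to-4\,\JJ^2\!\int_0^1\!\!\int_0^1d\tau\,d\sigma\,\big(\min(\tau,\sigma)-\tau\sigma\big)\Str\{t^aF(z_\tau)t^bF(z_\sigma)\}.
\end{equation}

In dimensional reduction the $\cN=4$ theory has four Majorana fermions and $6+2\ep$ real scalars. The $2\ep$ extra scalars only add $C_A/3$ to $b_1$. Hence \eqref{main} applies to this theory with
\begin{equation}\label{N4}
\kappa=\tfrac{67}9C_A,\qquad \nu=-C_A,\qquad \Str=-\tr_{\rm adj}.
\end{equation}

The case $L=2$ provides a test. For the color singlet of even spin $N$, each representation contributes $-8T_R(C_R-\frac12C_A)/[(N-1)(N+2)]$ to \eqref{cross}, with its weight in $\Str$. The two-loop anomalous dimensions of QCD and of the $\cN=4$ theory must therefore differ by
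\begin{equation}\label{check}
8C_A\Big(\frac{67}9C_A-\frac{20}9T_f\Big)S_1(N)+\frac43C_A(C_A-2T_f)-\frac{4(C_A^2+2C_AT_f-4C_FT_f)}{(N-1)(N+2)} .
\end{equation}
Vogelsang's splitting function, Eq.~(9) of \cite{Vog}, consists of terms of highest transcendental weight, which form the $\cN=4$ result \cite{KLV}, and of
\begin{multline*}
\delta P(y)=C_A\Big(\frac{67}{18}C_A-\frac{10}9T_f\Big)\frac{2y}{(1-y)_+}
+(C_A^2+2C_AT_f-4C_FT_f)\frac{1-y^3}{6y}\\
+\Big(\frac83C_A^2-\frac43C_AT_f-C_FT_f\Big)\delta(1-y).
\end{multline*}
In our normalization of the field this contributes $-8\int_0^1dy\,y^{N-1}\delta P+2\beta_1$, where $\beta_1=\frac{34}3C_A^2-\frac{20}3C_AT_f-4C_FT_f$. The result equals \eqref{check} for every even $N$ and every color factor. This confirms each of the three matter terms in \eqref{main}.

\section{Multi-color limit and integrability}

Take the group $SU(N_c)$ with a fixed number of adjoint fields and at most $O(N_c)$ fundamental ones. Planar terms of $\HH_2$ are of order $N_c^2$. We show that $\DD[\mathcal Y]$ contains no such terms when $L\ge3$.

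The second variation of a single-trace operator is a sum of terms $\tr(t^aW_1t^bW_2)$, where $W_1$ and $W_2$ are products of fields. In $\mathcal Y$ we expand the adjoint trace as
\[
\tr_{\rm adj}ABCD=N_c\tr(ABCD+DCBA)+2(\tr AB\tr CD+\tr AC\tr BD+\tr AD\tr BC).
\]
Three color structures result:
\begin{itemize}
\item $\tr(t^aEt^bE')$ has a coefficient of order $N_c$. It splits the operator into two traces, one containing $E$ and the other $E'$, so no further factor of $N_c$ arises.
\item $\tr(t^aE)\tr(t^bE')$ gives a single trace with a coefficient of order one.
\item $\tr(t^at^b)\tr(EE')$ gives $\tr W_1\tr W_2\tr(EE')$. This is of order $N_c^2$ only if both $W_1$ and $W_2$ contain no fields, that is, only for $L=2$.
\end{itemize}
Thus the last term of \eqref{check} is a wrapping effect of the two-site chain. For $L\ge3$ we drop $\DD[\mathcal Y]$ and subtract from \eqref{main} the same equation with the values \eqref{N4}. This gives \eqref{univ}.

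Consider an eigenvalue of $\HH_1$ which, among operators of given dimension and spin, occurs at only one length $L\ge3$. It may be degenerate. The operators $\HH_1$, $\LL$ and $\DD[\mathcal Y]$ are all triangular with respect to the length. After projection onto this eigenspace, $\LL$ therefore becomes $L$ and the wrapping term disappears. First-order perturbation theory gives
\begin{equation}\label{spec}
\gamma(a_s)=\gamma^{\cN=4}(\hat a)+\tfrac23N_c(N_c+\nu)\,L\,a_s^2
\end{equation}
through order $a_s^2$. If a level occurs at several lengths, one uses \eqref{univ} itself.

The planar two-loop anomalous dimensions of the $\cN=4$ theory are given by the Bethe equations of Beisert and Staudacher \cite{BS}. We take this accepted result as given. By \eqref{spec}, the same equations solve the gluon sector of pure Yang--Mills theory and of QCD. In particular, the degenerate pairs of opposite charge parity, which signal the hidden conserved charges \cite{BDM,BKS}, stay degenerate at two loops. We give two applications, using $\lambda=2a_sN_c$.

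\medskip
\noindent(i) \underline{\sl Three-gluon operators.}
Modulo total derivatives, the operators \eqref{O} with $L=3$ and $n$ derivatives mix only among themselves, to all orders. Indeed, they have spin $n/2$ under the Lorentz subgroup $SL(2)$ that rotates $n_1$ into $n_2$. At the same dimension the two-gluon operators have spin $n/2+1$, and longer operators have spin below $n/2$. Hence \eqref{spec} applies to all of them.

For even $n$, Beccaria \cite{Bec} solved the Bethe equations for the lowest level, $\gamma^{\cN=4}=\lambda\gamma_1+\lambda^2\gamma_2$. From the solutions at many values of $n$ he inferred the closed forms
\begin{align*}
\gamma_1&=2S_1(m)+2S_1(m+1)+4,\qquad m=n/2+1,\\
\gamma_2&=-2S_3(m)-2S_2(m)\big(S_1(m)+1\big)-2S_2(m+1)\big(S_1(m+1)+1\big)-8 .
\end{align*}
In multi-color QCD with $x=n_f/N_c$, Eq.~\eqref{spec} turns this into
\begin{equation}
\gamma=\lambda\gamma_1+\lambda^2\Big(\gamma_2+\frac{67-10x}{18}\,\gamma_1+\frac{1-x}2\Big).
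\end{equation}
For example, $\tr F^3$ has $\gamma=9\lambda+\frac{55}4\lambda^2$ in pure Yang--Mills theory.

\medskip
\noindent(ii) \underline{\sl Chiral superfields.}
In the $\cN=1,2$ theories $N_c+\nu=0$. In dimensional reduction \eqref{univ} becomes
\begin{equation}\label{susy}
\HH^{\cN}(\lambda)=\HH^{\cN=4}\big(\lambda+(4-\cN)\lambda^2\big)+O(\lambda^3).
\end{equation}
The same relation holds, up to an additive constant per site, for the planar kernels of identical gauginos \cite{BKM1} and of identical scalars \cite{BKM2}. Together these three cases imply \eqref{susy} for the length-preserving kernel on all components of the chiral superfields of \cite{BDKM}.

To see this, note that the fields removed from the $\cN=4$ theory occur only in closed loops. The difference of the two sides of \eqref{susy} is therefore a sum of two-particle kernels $\delta_{k,k+1}$. Such a kernel is fixed by its action on traces, up to a telescoping term that reflection symmetry excludes.

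For $\cN=2$ represent the scalar, the gauginos and $F$ by $1$, $\eta^A$ and $\eta^1\eta^2$, and represent $D_1$ by $p$. The kernel $\delta_{12}$ commutes with the light-cone supercharges $Q^A=\eta_1^A+\eta_2^A$ and $\bar Q_A=\sum_kp_k\,\partial/\partial\eta_k^A$. Once $p_1+p_2$ is inverted, the two-particle space is a sum of irreducible multiplets of these charges. They are built on $1$, $\xi^A$ and $\xi^1\xi^2$, multiplied by functions of the momenta, where $\xi^A=p_2\eta_1^A-p_1\eta_2^A$.

These multiplets contain, respectively, two scalars, two identical gauginos and two gluons. So $\delta_{12}$ is a constant on each of the first two types and zero on the third. It also maps polynomials to polynomials. Since $\eta_1^A=(\xi^A+p_1Q^A)/(p_1+p_2)$, the constants must be equal, and hence $\delta_{12}=0$. The case $\cN=1$ is the same with a single $\eta$.

\section{Breakdown at three loops}

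We now compute the part of $\HH_3$ with two closed matter loops, in the multi-color limit and for $L\ge3$. Matter self-couplings are set to zero. Multiples of $\HH_1$ and $\LL$ cannot lift a degeneracy. We therefore write $\doteq$ for equality up to longitudinal terms and multiples of $\vev F$ and $I$.

Since $R$ is transverse, the third term of \eqref{chain} is
\begin{equation}\label{G3}
\mathcal G^{(3)}\doteq g_0^6\Big\{bc\,\big(\Delta^{-1-\ep}R\Delta^{-1}+\Delta^{-1}R\Delta^{-1-\ep}\big)+\Delta^{-1}R\Delta^{-1}R\Delta^{-1}\Big\}.
\end{equation}

\medskip
\noindent(i) \underline{\sl Terms linear in $R$.}
By \eqref{Phi0}, $\Phi_0\doteq0$ in the multi-color limit. To the order needed, $\Phi$ is thus linear and homogeneous in $\ep,\delta_1,\delta_2$. We apply \eqref{conv} and \eqref{cut}, and add the coupling counterterm of the two-loop graph. The pole is
\begin{equation}\label{pole1}
\frac{a_s^3b_0}{\ep^2}\Big\{\frac{\Phi(\ep,0)+\Phi(0,\ep)}3-\Phi(0,0)\Big\}
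\doteq-\frac{a_s^3b_0}{3\ep^2}\,\Phi(-\ep,-\ep)+O(\ep^0).
\end{equation}
In $\Phi(-\ep,-\ep)$ substitute $u/\bar u=\alpha\,\sigma/\bs$ and $v/\bar v=\beta\,\sigma/\bs$, taking $\sigma=\tau$ for the first two weights of \eqref{sub}. The result is
\begin{gather*}
\Phi(-\ep,-\ep)=-\frac\nu{d-1}\big[\,\text{const},\ \tfrac12\varphi(1)\,\tau\bt,\ \sigma\bt\,\varphi(\chi)\,\big],\\
\varphi(\chi)=d\int_0^1\!d\alpha\int_\chi^\infty\!d\beta\;\alpha^{-\ep}(\beta-\alpha)^{\ep-3}\big\{(\chi-\alpha)(\beta-1)+(1-\alpha)(\beta-\chi)\big\}.
\end{gather*}
Subtracting $\frac12\varphi(1)\Omega$ from the bracket removes the middle entry. It replaces $\varphi$ by $\hat\varphi=\varphi-\frac12\varphi(1)(\chi+1)$, which vanishes at $\chi=1$. The kernel $I$ corresponds to the function $\chi-1$, so only $\varphi''$ matters. Introduce
\[
j(\chi)=\int_0^1d\alpha\,\alpha^{-\ep}(\chi-\alpha)^{\ep-2}=\frac{(\chi-1)^{\ep-1}}{(1-\ep)\chi}.
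\]
Differentiating $\varphi$ twice gives
\[
\varphi''=d\Big(\frac2{2-\ep}-1\Big)(\chi-1)j'=-2\ep\,\frac{2\chi-1}{\chi^2(\chi-1)}+O(\ep^2).
\]
Up to a multiple of $\chi-1$, we have $\hat\varphi=2\ep\{2\ln\chi-(\chi-1)\ln(1-\chi^{-1})\}+O(\ep^2)$. The pole \eqref{pole1} becomes
\begin{equation}\label{poleA}
\frac{2a_s^3\,\nu b_0}{9\ep}\,\big[\,0,\ 0,\ 2\sigma\bt\ln\chi-(\tau-\sigma)\ln(1-\chi^{-1})\,\big].
\end{equation}

\medskip
\noindent(ii) \underline{\sl The term quadratic in $R$.}
The second factor $R$ is transverse, so the first may be replaced by $hM$. As $M_{\mu\rho}$ has null indices, only the part $\nu\,\partial_\rho h\,\vev{\bt E_\nu}/(d-1)$ of the second factor survives. The Gaussian rule replaces $\partial_\rho$ by $-r_\rho/2t$, where $t$ is the total proper time.

From $\Omega_{\mu\rho}r_\rho=-\vev{\bt E_\mu}$ and $\vev{F_{\mu\rho}}r_\rho=-\vev{E_\mu}$ we get $M_{\mu\rho}r_\rho=\nu\vev{(2-d\cdot\tau)E_\mu}/(d-1)$. Placing the two loops on subsegments $[u,v]$ and $[u',v']$, with $v'<u$, we find
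\begin{gather*}
\Delta^{-1}R\Delta^{-1}R\Delta^{-1}\simeq-\frac{\nu^2c^2\,\Gamma(2+2\ep)}{2(d-1)^2\,\Gamma^2(\ep)}\,G_{2+2\ep}\,[0,0,e_2],\\
e_2=\int_\sigma^\tau\!dv'\int_0^\sigma\!du'\,\frac{v'-\sigma}{(v'-u')^{2-\ep}}
\int_{v'}^\tau\!du\int_\tau^1\!\frac{dv}{(v-u)^{2-\ep}}\Big(2-d\,\frac{\tau-u}{v-u}\Big).
\end{gather*}
The last integrand is $-2\partial_u[(\tau-u)(v-u)^{\ep-2}]$. As $\ep\to0$ the integral over $u,v$ therefore tends to $2\bt/\bar v'$, and the integral over $u'$ tends to $\sigma/v'$. Hence $e_2\to2\sigma\bt\ln\chi$. By \eqref{cut} the pole is
\begin{equation}\label{poleB}
-\frac{a_s^3\,\nu^2}{27\ep}\,[\,0,\ 0,\ \sigma\bt\ln\chi\,].
\end{equation}

\medskip
We add \eqref{poleA} and \eqref{poleB}, multiply the residue by $-6$, and use \eqref{table}. Up to multiples of $\HH_1$ and $\LL$, the part of $\HH_3$ quadratic in the matter content acts on \eqref{O} as $\frac12N_c\sum_k\omega_3(N_{k,k+1})$, with
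\begin{equation}\label{w3}
\omega_3(N)=\frac{4\nu}9\Big\{(\nu-12b_0)\,\frac{S_1(N)-1}{(N-1)(N+2)}-\frac{3b_0}{N(N+1)}\Big\}.
\end{equation}

To test integrability, take $L=3$ and three derivatives. Modulo total derivatives, operators correspond to cyclically symmetric cubic polynomials in momenta with $p_1+p_2+p_3=0$. There are two of them, $p_1p_2p_3$ and $(p_1-p_2)(p_2-p_3)(p_3-p_1)$. They have color structures $d^{abc}$ and $f^{abc}$ and opposite charge parity. By Sect.~6(i), each renormalizes multiplicatively to all orders.

The one-loop conserved charge $[\JJ^2_{12},\JJ^2_{23}]$ is odd under charge conjugation and has no zero modes for an odd number of derivatives \cite{BDM,Bel}. It thus maps the two operators into each other. If any perturbative deformation of this charge commuted with $\HH$, we would have $\gamma_d=\gamma_f$.

The symmetric state has $N_{12}\in\{2,4\}$ and the antisymmetric one has $N_{12}\in\{3,5\}$. Both have total conformal spin $15/2$, so
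\[
\sum_{k<l}\JJ^2_{kl}=\tfrac{15}2\cdot\tfrac{13}2+3\cdot\tfrac34=51 .
\]
The mean value of $N_{12}(N_{12}+1)$ is therefore $17$. This fixes the probabilities of the allowed values of $N_{12}$, and with them the following averages:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|ccc}
&N_{12}&\text{probabilities}&S_1(N)&\frac{S_1(N)-1}{(N-1)(N+2)}&\frac1{N(N+1)}\\ \hline
d^{abc}&2,\ 4&\frac3{14},\ \frac{11}{14}&\frac{47}{24}&\frac2{27}&\frac3{40}\\
f^{abc}&3,\ 5&\frac{13}{18},\ \frac5{18}&\frac{47}{24}&\frac7{96}&\frac5{72}
\end{array}
\]
The equal averages of $S_1$ reproduce the one-loop degeneracy. In the last two columns the rows differ by $1/864$ and $1/180$. Summing \eqref{w3} over the three links, we obtain
\begin{equation}\label{split2}
(\gamma_d-\gamma_f)\big|_{\text{three loops}}=a_s^3\,\frac{N_c\,\nu\,(5\nu-132b_0)}{6480}
+\text{terms at most linear in the matter content}.
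\end{equation}
In QCD $\nu=-n_f$ and $b_0=2n_f/3$, which gives \eqref{split}. A quadratic polynomial has at most two roots. For every other value of $n_f/N_c$ the degeneracy is lifted, and the conserved charge has no three-loop deformation. A relation of the type \eqref{univ} would make the three-loop splitting independent of the matter content, so universality fails at this order as well.

\section{Conclusions}

The universality found at one loop in \cite{BDKM} persists at two loops. For maximal-helicity gluons it requires neither supersymmetry nor a vanishing beta function. Matter fields shift the coupling and add a constant per site. Their only other effect is the kernel \eqref{cross}, which is nonplanar for $L\ge3$. Two-loop integrability of this sector in pure Yang--Mills theory and in QCD is thereby reduced to that of the $\cN=4$ theory. At three loops the planar kernel \eqref{w3} appears, and it breaks integrability in QCD for generic $n_f/N_c$.

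When the coupling runs, anomalous dimensions beyond one loop depend on the scheme. Our statements refer to minimal subtraction. In this scheme the anomalous dimensions determine the critical exponents at the fixed point in $4-2\ep$ dimensions \cite{BrM}, where both the degeneracy and its lifting are scheme independent.

We have not computed $c_0$ and $c_1$ in \eqref{split}. In particular, we have not decided whether pure Yang--Mills theory, $x=0$, is one of the exceptional points at three loops. That requires the three-loop gluonic graphs, to which the propagators \eqref{prop} and the Gaussian rule apply without change.

\end{document}
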